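\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ostar}{\omega^*}
\newcommand{\Ostar}{\Omega^*}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\numberwithin{equation}{section}

\title{An isoperimetric inequality for the product\\ of the low tones of free plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that among free plates of a given volume under tension $\tau>0$, the ball uniquely maximizes the product $\omega_1\cdots\omega_d$ of the first $d$ nonzero eigenvalues, provided either that the dimension $d$ is large (and $\tau$ is arbitrary) or that $\tau$ is small (and $d$ is arbitrary). For small tension the geometric mean is the largest power mean with this property. With no restriction on $d$ or $\tau$, we show that the ball minimizes $\sum_{j\le d}\omega_j^{-(d+2)/(d+3)}$, and that the disk minimizes the sum of the two longest periods of vibration. Each of these inequalities strengthens both Chasman's bound on the fundamental tone and the recent bound on the harmonic mean.

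We use Weinberger's method, with trial functions that are deformed according to the ratios of the eigenvalues being estimated.
\end{abstract}

\section{Plates and the means of their low tones}

A circular plate with free edges has two independent slowest modes, and they have the same pitch. If the disk is stretched into an ellipse of equal area, one pitch falls and the other rises. Chasman proved that the lower pitch falls under every change of shape that preserves area. We ask whether the rise of the other pitch can ever make up for that fall. The answer depends on how the two are averaged, and our aim is to find the largest average for which the round plate is still maximal.

\subsection*{Mathematical formulation}
Let $\Omega\subset\RR^d$, $d\ge2$, be a bounded connected open set with smooth boundary, and let $\tau>0$. The free plate has energy
\[
\mathcal E[u]=\int_\Omega |D^2u|^2+\tau|Du|^2\,dx,\qquad u\in H^2(\Omega).
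\]
The critical points of $\mathcal E[u]/\int_\Omega u^2\,dx$ solve $\Delta\Delta u-\tau\Delta u=\omega u$ with natural boundary conditions. We write $0=\omega_0<\omega_1\le\omega_2\le\cdots$ for the eigenvalues and $u_0\equiv\mathrm{const},u_1,u_2,\dots$ for real orthonormal eigenfunctions. Let $\Ostar$ be the ball having the volume of $\Omega$, and let $R$ be its radius. On a ball, $\omega_1=\dots=\omega_d$.

\subsection*{The problem}
Chasman's theorem \cite{thesis,C11} states that $\omega_1(\Omega)\le\omega_1(\Ostar)$. The stronger inequality
\begin{equation}\label{harm}
\sum_{j=1}^d\frac1{\omega_j(\Omega)}\ge\frac d{\omega_1(\Ostar)}
\end{equation}
was conjectured in the same work and recently proved in \cite{HM}. Our main result replaces the harmonic mean by the geometric mean.

\begin{thm}\label{thm1}
There are absolute constants $d_0$ and $\tau_0>0$ with the following property. If $d\ge d_0$ and $\tau>0$, or if $d\ge2$ and $0<\tau R^2\le\tau_0$, then
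\begin{equation}\label{prod}
\omega_1(\Omega)\,\omega_2(\Omega)\cdots\omega_d(\Omega)\le\omega_1(\Ostar)^d,
\end{equation}
with equality if and only if $\Omega$ is a ball.
\end{thm}

No larger power mean can be used in this theorem.

\begin{prop}\label{sharp}
Let $p>0$ and let $\Omega$ be an ellipsoid other than a ball. Then $\sum_{j=1}^d\omega_j(\Omega)^p>d\,\omega_1(\Ostar)^p$ for all sufficiently small $\tau$.
\end{prop}

We expect \eqref{prod} to hold for all $d$ and $\tau$. We have not proved it when $d<d_0$ and $\tau R^2>\tau_0$, and we have not computed these two constants. The following improvement of \eqref{harm} holds without restriction.

\begin{thm}\label{thm2}
Let $p=1/2$ if $d=2$, and $p=(d+2)/(d+3)$ if $d\ge3$. For every $\tau>0$,
\[
\sum_{j=1}^d\omega_j(\Omega)^{-p}\ge d\,\omega_1(\Ostar)^{-p},
\]
with equality if and only if $\Omega$ is a ball.
\end{thm}

The $j$th mode has period $2\pi/\sqrt{\omega_j}$, so in the plane Theorem~\ref{thm2} concerns the sum of the two longest periods.

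Section~\ref{spec} collects the general trial function estimates and proves Proposition~\ref{sharp}. Section~\ref{ball} gives bounds on the fundamental mode of the ball that are uniform in $d$ and $\tau$. We prove Theorem~\ref{thm2} in Section~\ref{recip} and Theorem~\ref{thm1} in Section~\ref{main}. Open questions follow in Section~\ref{future}, and some computations are placed in the Appendix.

\subsection*{Brief history}
For the free membrane, Szeg\H o \cite{S54} and Weinberger \cite{W56} showed that the ball maximizes the first nonzero eigenvalue. Szeg\H o's method also handles the harmonic mean of the first two eigenvalues of a simply connected planar region. Ashbaugh and Benguria \cite{AB93} conjectured the harmonic mean inequality in every dimension, and He, Li and Tang \cite{HLT} proved it. Product inequalities are known for Neumann eigenvalues of triangles \cite{DS} and for Steklov eigenvalues \cite{ZTL}.

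For the free plate, Chasman extended the bound on $\omega_1$ to some nonzero Poisson's ratios \cite{C16}. Buoso, Chasman and Provenzano \cite{BCP} made it quantitative. The closest predecessor of this paper is \cite{HM}, which proves \eqref{harm} with a stability term. The separation of the energy into radial and tangential coefficients, and the use of the second boundary condition to control the slope of the mode, appear there. The observation that mass and energy contain the same trace-free error goes back to \cite{HLT}. We use these ideas in Sections~\ref{ball} and~\ref{recip}. The main new ingredient is the family of deformed trial functions in Section~\ref{main}.

\section{The spectrum and trial functions}\label{spec}

Since $\omega_j(\tau,\Omega)=s^4\omega_j(s^{-2}\tau,s\Omega)$, we assume from now on that $\Ostar$ is the unit ball $B$. We put
\[
n=d-1,\qquad \beta=1/\tau,\qquad \ostar=\omega_1(B),\qquad \Lambda=\ostar/\tau,\qquad dm=dx/|B|.
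\]
The symbol $\EE$ denotes the average over the unit sphere. Constants $C$, $c$ and those in $O(\cdot)$ are absolute unless we say otherwise.

Call $w_1,\dots,w_d\in C(\RR^d)\cap H^2_{\rm loc}(\RR^d)$ \emph{admissible} if each $w_i$ is odd in $x_i$ and even in the other variables, and $w_i-c_ix_i$ is bounded for some $c_i>0$. The next lemma is a Borsuk--Ulam type variant of Weinberger's centering argument.

\begin{lemma}[Orthogonality]\label{orth}
If $w_1,\dots,w_d$ are admissible, then after a rigid motion of $\Omega$ each $w_i$ is orthogonal to $u_0,\dots,u_{i-1}$. Hence $\omega_i\int_\Omega w_i^2\,dx\le\mathcal E[w_i]$.
\end{lemma}

\begin{proof}
Put the center of mass of $\Omega$ at the origin and let $w_i^t=(1-t)x_i+tw_i$. For $(O,v)\in O(d)\times\RR^d$ consider the numbers
\[
\int_\Omega w_i^t(Ox+v)\,u_j(x)\,dx,\qquad 0\le j<i\le d.
\]
The diagonal sign matrices $S$ act freely by $(O,v)\mapsto(SO,Sv)$, and this action multiplies the $(i,j)$ entry by $S_{ii}$. The numbers therefore define a section of a vector bundle over the quotient manifold, and both the rank and the dimension equal $d(d+1)/2$. The equations with $j=0$ keep $v$ bounded on the zero set, uniformly for $0\le t\le1$. Thus the mod $2$ count of zeros does not depend on $t$.

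At $t=0$ the equations say that $v=0$ and that the $i$th row of $O$ is perpendicular to $\int_\Omega xu_j\,dx$ for $1\le j<i$. Deform these vectors into the standard basis vectors. Then $O$ is triangular, hence a sign matrix. So there is exactly one zero in the quotient. It is nondegenerate, because a skew matrix is determined by its entries below the diagonal. It follows that a zero exists at $t=1$.
\end{proof}

Let $I_1\ge\dots\ge I_d$ be the eigenvalues of the covariance matrix of $m$ on $\Omega$, and let $I$ be their geometric mean. In the rest of this section we use centered principal coordinates. The map $y_j=x_j\sqrt{I/I_j}$ preserves volume and takes $\Omega$ to a set $\Omega'$ with
\begin{equation}\label{defect}
dI-\frac d{d+2}=\int_{\Omega'}|y|^2\,dm-\int_B|y|^2\,dm=\int_{\Omega'\triangle B}\big||y|^2-1\big|\,dm\ge0.
\end{equation}
This is the classical inequality for the product of the moments of inertia. Linear trial functions now give
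\begin{equation}\label{linear}
\omega_j\le\tau/I_j,\qquad \omega_1\cdots\omega_d\le(\tau/I)^d\le\big(\tau(d+2)\big)^d.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{sharp}]
For $j\le d$, \eqref{linear} gives $\|Du_j\|^2\le1/I_d$ and $\|D^2u_j\|^2\le\tau/I_d$. Along a subsequence of any sequence $\tau\to0$, the $u_j$ therefore converge in $H^1$ to orthonormal linear functions. Every $j$-dimensional space of linear functions contains a nonzero $u$ with $\|Du\|^2\ge\|u\|^2/I_j$. Hence $\omega_j/\tau\to1/I_j$. For an ellipsoid these limits have geometric mean $d+2=\lim\Lambda$, and they are all equal only for a ball.
\end{proof}

When the product is near the bound in \eqref{linear}, the first eigenvalue cannot be very small.

\begin{lemma}[Spread]\label{spread}
If $\omega_1\cdots\omega_d\ge e^{-1}(\tau(d+2))^d$, then
\[
(\omega_1\cdots\omega_d)^{1/d}\le C\big(1+\sqrt{d/\tau}\big)\,\omega_1.
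\]
\end{lemma}

\begin{proof}
By \eqref{linear} we have $1\le(d+2)I\le e^{1/d}$ and $\omega_1\ge\tau/(eI_1)$. It is therefore enough to bound $I_1/I$. The quantity in \eqref{defect} is at most $2/d$. So the ball $B'=\{|y|^2<1+4/d\}$ satisfies $m(\Omega'\cap B')\ge1/2$ and $m(B')\le e^2$.

Let $X=x_1/\sqrt{I_1}=y_1/\sqrt I$. We claim that $\int_\Omega(\cos X-\ell)^2\,dm\ge c$ for every affine function $\ell$. Write $\ell=c_0+c_1X+c_2X'$, where $\sqrt I\,X'$ is the component of $y$ in some direction perpendicular to the first axis. Under $m$ restricted to $B'$, the pair $(X,X')$ has density at most $e^2dI/(2\pi)\le C$ and has bounded second moments. On a fixed bounded interval, the length of $\{t:|\cos t-a-bt|\le\eps\}$ tends to zero with $\eps$, uniformly in $a$ and $b$. This is because the second derivative $-\cos t$ is independent of $a,b$ and has only finitely many zeros there. Hence, for some absolute $\eps$, the part of $B'$ where $|\cos X-\ell|\le\eps$ has $m$-measure at most $1/4$. The claim follows.

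Use as trial functions $x_1,\dots,x_{d-1}$ and $\cos X$ minus its mean. The product of the $d$ Ritz values is the determinant of the energy matrix divided by that of the Gram matrix. Hadamard's inequality and the claim give
\[
\omega_1\cdots\omega_d\le C\,\frac{\tau^{d-1}(I_1^{-2}+\tau I_1^{-1})}{I_1\cdots I_{d-1}}\le C\tau^{d-1}(d+2)^d\,I\,(I_1^{-2}+\tau I_1^{-1}).
\]
Thus $t=I_1/I$ satisfies $t^2\le C(d/\tau+t)$, which proves the lemma.
\end{proof}

\section{The unit ball}\label{ball}

We take the following facts from \cite[Chapters 2, 3, 5, 6]{thesis}, published in \cite{C11,C11b}. The functions $\rho(r)x_i/r$ are fundamental modes of $B$, where $\rho$ is a combination of an ultraspherical Bessel function and a modified one. The function $\rho$ is odd and entire. Normalized by $\rho(1)=1$, it satisfies $\rho'>0$ on $[0,1]$ and $\rho''''>0$ on $(0,1]$. The boundary conditions at $r=1$ are
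\[
u_{rr}=0,\qquad \tau u_r-\Delta_S(u_r-u)-(\Delta u)_r=0,
\]
with $\Delta_S$ the spherical Laplacian. Finally, $\Lambda$ is at least the first nonzero Neumann eigenvalue of $B$, which exceeds $3.38$ when $d=2$.

Define
\begin{equation}\label{hqP}
h=\rho/r,\qquad q=-h',\qquad P=-\rho''=2q+rq',\qquad \alpha=\rho'(1),\qquad\delta=q(1)=1-\alpha.
\end{equation}
Then $P$ is concave on $[0,1]$, vanishes at the endpoints and is positive between them. Also $r^2q=\int_0^r sP(s)\,ds$. In particular $0<\delta<1$.

\begin{lemma}[Bounds on the mode]\label{mode}
On $[0,1]$ we have $P\le6\delta$, $\ \delta r\le q\le3\delta$ and $r^2q\le\delta$. Moreover,
\begin{gather}
1+\frac\delta{d+4}\le\frac{d+2}\Lambda\le1+\frac\delta{d+1},\label{Lam}\\
0\le\rho'''(1)\le\min\Big(\tau\alpha,\ 6\delta+\frac{3\tau}n\Big),\qquad 3n\beta\delta\le\alpha\le3n\beta\delta+\frac5n.\label{alpha}
\end{gather}
\end{lemma}

\begin{proof}
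The graph of $P$ lies above the triangle with base $[0,1]$ and vertex at its maximum. Hence $\delta=\int_0^1sP\,ds\ge\frac16\max P$, and so $q\le3\delta$. Since $P/r$ decreases, so does $q/r$, while $r^2q$ increases. This proves the first three claims.

Test the equation of the $i$th mode against $x_i$ and sum over $i$. The result is $1=\Lambda\int_0^1hr^{d+1}\,dr$, or
\[
\frac{d+2}\Lambda=1+\int_0^1qr^{d+2}\,dr.
\]
The bounds on $q$ give \eqref{Lam}.

The radial part of the Laplacian of the mode is $-(P+nq)$. Using $rq'=P-2q$ and $P(1)=0$, the second boundary condition and the differential equation at $r=1$ become
\[
\tau\alpha=3n\delta+\rho'''(1),\qquad \rho''''(1)=\tau(\Lambda-n)+6n\delta-n\rho'''(1).
\]
We have $\rho'''(1)\ge0$, $\rho''''(1)>0$ and $\Lambda-n\le3$, and \eqref{alpha} follows.
\end{proof}

Note that \eqref{Lam} implies $d+1\le\Lambda\le d+2$ and $\Lambda^d\ge e^{-1}(d+2)^d$.

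\section{Proof of the reciprocal power inequality}\label{recip}

In this section we extend $\rho$ linearly, as in \cite{thesis}, so that $\rho=\alpha r+\delta$ for $r\ge1$. Let $r=|x|$, $\theta=x/r$ and $w_i=\rho(r)\theta_i$, and position $\Omega$ by Lemma~\ref{orth}. By Fact~\ref{derivs},
\[
|Dw_i|^2+\beta|D^2w_i|^2=a(r)\theta_i^2+b(r)(1-\theta_i^2),
\]
where $a=(\rho')^2+\beta(P^2+nq^2)$ and $b=h^2+2\beta q^2$.

\begin{lemma}[Partial monotonicity]\label{mono}
For $r>1$ we have $a(r)<a(1)$ and $b(r)<b(1)$. For $r<1$,
\[
a(r)\ge a(1),\qquad b(r)-b(1)\ge\delta\big(1-\tfrac23\alpha\big)(1-r^2).
\]
The number $k=b(1)-a(1)$ satisfies $k\ge\delta$, and $k\ge1-\alpha^2$ if $d=2$.
\end{lemma}

\begin{proof}
For $r>1$ use $h=\alpha+\delta/r$ and $q=\delta/r^2$. For $r<1$, the bound $q\ge\delta r$ gives $h^2-1\ge\delta(1-r^2)$ and $q^2-\delta^2\ge-\delta^2(1-r^2)$. Since $n\beta\delta\le\alpha/3$, the estimate on $b$ follows.

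The estimate on $a$ is clear where $q\ge\delta$. Elsewhere $\rho'-\alpha=\int_r^1P\,ds\ge\delta-r^2q\ge\delta-q$, so that
\[
(\rho')^2-\alpha^2\ge2\alpha(\delta-q)\ge n\beta(\delta^2-q^2).
\]
Finally, $k=1-\alpha^2-(n-2)\beta\delta^2=\delta+\delta\big(\alpha-(n-2)\beta\delta\big)$.
\end{proof}

Let $M=\int_B\rho^2\,dm\ge d/(d+2)$ and $\kappa=k/\Lambda\ge\delta/(d+2)$. Put
\[
X_i=d\int_\Omega\theta_i^2\,dm-1,\qquad t_i=X_i/M,\qquad\text{so that}\quad\sum_i t_i=0.
\]
Let $A_i$ and $K_i$ be $\int_\Omega w_i^2\,dx$ and $\mathcal E[w_i]$ divided by their respective values on $B$. Integrating the bounds of Lemma~\ref{mono} over $\Omega\setminus B$ and $B\setminus\Omega$, we obtain
\begin{equation}\label{AK}
\frac{\ostar}{\omega_i}\ge\frac{A_i}{K_i},\qquad 0<K_i\le1-\kappa t_i,
\end{equation}
and the last inequality is strict unless $\Omega=B$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
\emph{[Part 1.]} We first obtain the exponent $(d+2)/(d+3)$ for all $d\ge2$. Let $\gamma=\alpha/(d+2)$ and $y_i=t_i/(1+\gamma)$. We claim that
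\begin{equation}\label{mass}
A_i\ge(1+y_i)_+^{1+\gamma}.
\end{equation}
Since $\rho$ increases, a centered ball minimizes $\int\rho^2\theta_i^2\,dm$ among sets on which $\int\theta_i^2\,dm$ is prescribed. This means
\[
A_i\ge1+\int_0^{t_i}\rho\big((1+Mu)^{1/d}\big)^2\,du.
\]
For $u\ge0$, use $\rho\ge r^\alpha$ on $[1,\infty)$ and $(1+Mu)^2\ge1+u$. The integrand is at least $(1+u)^{\gamma}$, which gives \eqref{mass} when $t_i\ge0$. For $u\le0$, use $\rho^2\le(\alpha r+\delta)^2\le\alpha r^2+\delta$. The integrand is at most $1+2\alpha Mu/d$, so $A_i\ge1+t_i+\gamma t_i^2$ when $t_i\le0$. This also gives \eqref{mass}, because $(1+y)^{1+\gamma}\le(1+y)(1+\gamma y)$ for $y\ge-1$.

Next, $1/K_i\ge e^{\kappa t_i}\ge(1+y_i)_+^{\kappa(1+\gamma)}$. With $1/p'=(1+\gamma)(1+\kappa)$ we therefore have $(\ostar/\omega_i)^{p'}\ge1+y_i$. Summing gives $\sum_i(\ostar/\omega_i)^{p'}\ge d$, strictly unless $\Omega=B$. Since $\gamma+\kappa\ge1/(d+2)$, we have $p'\le(d+2)/(d+3)$. Monotonicity of power means finishes this part.

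\emph{[Part 2.]} Let $d=2$ and $z_i=(\ostar/\omega_i)^{1/2}$. Suppose that $\Omega$ is not a disk and that $z_1+z_2\le2$. By Part 1, $z_1=1+\eps$ with $\eps>0$, and then $z_2\le1-\eps$. From \eqref{linear}, $1-\eps^2\ge z_1z_2\ge\Lambda/4>0.84$. Hence $\eps<0.4$.

Write $X=X_1$, $t=t_1$ and
\[
A_1=1+t+e_1,\qquad A_2=1-t+e_2,\qquad K_1=1-\kappa t-f.
\]
Here $e_1,e_2,f\ge0$. With $S_\pm=1+\kappa(1\pm\eps)^2$, \eqref{AK} yields
\[
tS_++e_1+(1+\eps)^2f\le2\eps+\eps^2,\qquad -tS_-+e_2\le-2\eps+\eps^2.
\]
Thus $t\ge\eps(2-\eps)/S_->0$. Eliminating $t$ and using $S_+\ge S_-$, we get
\begin{equation}\label{elim}
e_1+e_2+(1+\eps)^2f\le2\eps^2(1-3\kappa+\kappa\eps^2)/S_-.
\end{equation}

We now bound the left side from below. Let $\sigma(\theta)=\int_0^\infty(1_\Omega-1_B)(r\theta)\,d(r^2)$. Then $X=\EE[\sigma\,(2\theta_1^2-1)]$, so $\EE\sigma^2\ge2X^2$ by Cauchy--Schwarz. Also $\int_{B\setminus\Omega}2\theta_2^2\,dm\ge X$. Moving mass toward the unit circle gives
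\[
\int_{\Omega\triangle B}|r^2-1|\,dm\ge\tfrac12\EE\sigma^2\ge X^2,\qquad\int_{B\setminus\Omega}2\theta_2^2(1-r^2)\,dm\ge\tfrac12X^2.
\]
We have $e_1+e_2=\frac2M\int_{\Omega\triangle B}|\rho^2-1|\,dm$, and comparison with $\alpha r+\delta$ shows that $|\rho^2-1|\ge\alpha^2|r^2-1|+\alpha\delta(1-r^2)_+$. Together with Lemma~\ref{mono}, this gives
\[
e_1+e_2\ge(\alpha+3\alpha^2)\frac{Mt^2}2,\qquad f\ge\frac{\delta(1-2\alpha/3)}\Lambda\,\frac{Mt^2}2.
\]
Further, $h^2\ge1+\delta(1-r^2)$ implies $2M\ge(4-\alpha)/3$, and \eqref{Lam} implies $1/\Lambda\ge(7-\alpha)/24$. Insert these bounds and the bound on $t$ in \eqref{elim}. Since $(1-\eps/2)^2\ge1-\eps$ and $(1+\eps)^2(1-\eps/2)^2\ge1+0.6\eps$, we arrive at
\begin{equation}\label{poly}
\frac{4-\alpha}3\Big[(1-\eps)(\alpha+3\alpha^2)+(1+0.6\eps)\frac{(1-\alpha)(21-17\alpha)}{72}\Big]\le2S_-(1-3\kappa+\kappa\eps^2).
\end{equation}

The right side decreases with $\kappa$, so we may replace $\kappa$ by its lower bound $(1-\alpha^2)(7-\alpha)/24\le7/24$. The right side is then convex in $\eps$, its second derivative being at least $8\kappa(1-2\kappa)$. The left side is affine in $\eps$. So it suffices to contradict \eqref{poly} at the two endpoints.

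At $\eps=0$ the left side is at least $0.38+0.53\alpha+3\alpha^2$, while the right side is at most $\frac{31}{96}(1+\alpha+7\alpha^2)$, which is smaller. At $\eps=0.4$ the right side is at most $2.21(1-2.84\kappa)$. The left side exceeds this by at least $0.102-0.455\alpha+0.54\alpha^2$, a quadratic with negative discriminant. Thus \eqref{poly} is false, and the theorem is proved.
\end{proof}

\section{Proof of the product inequality}\label{main}

Throughout this section we suppose that $\omega_1\cdots\omega_d\ge(\ostar)^d$, and we put
\[
g_i=\omega_i/(\omega_1\cdots\omega_d)^{1/d},\qquad\text{so that}\quad\prod_i g_i=1,\quad\omega_i\ge\ostar g_i.
\]
Our task is to show that $g=(g_1,\dots,g_d)$ equals $\mathbf 1=(1,\dots,1)$. For any admissible family, Lemma~\ref{orth} provides a position of $\Omega$ in which
\begin{equation}\label{F}
\int_\Omega F\,dm\ge0,\qquad F=\sum_{i=1}^d\Big(|Dw_i|^2+\beta|D^2w_i|^2-\Lambda g_iw_i^2\Big).
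\end{equation}
When $g\ne\mathbf 1$ we will construct a family for which the integral is negative in every position. The steps are:
\begin{itemize}
\item comparison of $\Omega$ with an ellipsoid;
\item cubic trial functions for long ellipsoids;
\item trial functions for small tension;
\item trial functions for high dimension.
\end{itemize}

The change of variables $y_i=\sqrt{g_i}\,x_i$ preserves volume. Write $y=s\xi$ with $|\xi|=1$, and let $E=\{x:s<1\}$. Set
\[
L^2=\frac1d\sum_i\frac1{g_i},\qquad b_i=\frac1{g_iL^2},\qquad v=\frac1d\sum_i(b_i-1)^2,\qquad T=\sum_ib_i\xi_i^2.
\]
The $b_i$ have average $1$, so $T\le d$ and $\EE T=1$. Also $|x|^2=L^2s^2T$ and
\begin{equation}\label{logL}
\log L^2=\frac1d\sum_i(b_i-1-\log b_i).
\end{equation}
If $g\ne\mathbf 1$, then $L>1$ and $v>0$.

\begin{lemma}[Rearrangement]\label{rearr}
Suppose that a function $F$, a constant $F_0$ and a function $U(\xi)\ge0$ satisfy
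\[
\sign(1-s)\,(F-F_0)\ge\frac d{20}|1-s^2|-U(\xi)\qquad\text{a.e.\ on }\RR^d.
\]
Then $\int_\Omega F\,dm\le\int_EF\,dm+20\,\EE[U^2e^{10U}]$.
\end{lemma}

\begin{proof}
The difference of the integrals is $\int(1_\Omega-1_E)(F-F_0)\,dm$. The integrand is at most $U$, and it is nonpositive unless $|1-s^2|<20U$. (More precisely, unless $|1-s^2|<20U/d$.) Along each ray, the latter set has measure at most $20Ue^{10U}$ with respect to $d(s^d)$.
\end{proof}

\begin{lemma}[Long ellipsoids]\label{cubic}
Suppose $d\delta\le c$, and let $k=1$ or $2$. There is an admissible family with
\[
\int_\Omega F\,dm\le\delta\Big(\frac d{d+1}-\frac{2kd}{d+4}+\frac{k^2d}{nL^2}+C\delta\Big).
\]
\end{lemma}

\begin{proof}
Fix a smooth nondecreasing function $\psi$ with $\psi(u)=u$ for $u\le1$ and $\psi$ constant for $u\ge2$. Let $t=k\delta$, $r=|x|/L$ and
\[
w_i=x_i\tilde h(r),\qquad\tilde h=1-\tfrac12td\,\psi(r^2/d)\in[\tfrac12,1].
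\]
Define $\tilde q$ and $\tilde P$ from $\tilde h$ as in \eqref{hqP}. They are $O(\delta r)$ and vanish for $r^2\ge2d$. By Fact~\ref{derivs},
\[
F=(d-\Lambda s^2)\tilde h^2-2r\tilde h\tilde q+r^2\tilde q^2+\beta L^{-2}(\tilde P^2+3n\tilde q^2).
\]
Since $3n\beta\delta\le1$, this equals $d-\Lambda+\Lambda(1-s^2)\tilde h^2+O(\delta r^2)$. Here $r^2\le T+d|1-s^2|$. Lemma~\ref{rearr} applies with $U=C\delta T\le C$, and its error term is $O(\delta^2)$ because $\EE T^2\le3$.

On $E$ we have $r^2\le d$, so $\tilde h=1-tr^2/2$, $\tilde q=tr$ and $\tilde P=3tr$. Therefore
\[
\int_EF\,dm=d\Big(1-\frac\Lambda{d+2}\Big)-t\Big(\frac{d^2}{d+2}-\frac{\Lambda d}{d+4}+\frac{2d}{d+2}\Big)+\frac{3d\beta t^2}{L^2}+O(\delta^2).
\]
Now apply \eqref{Lam}, $\Lambda\le d+2$ and $3\beta\delta\le1/n$.
\end{proof}

\subsection*{Small tension}

\begin{lemma}[Small $\tau$]\label{small}
For each $d\ge2$ there is $\tau_d>0$ such that $\tau\le\tau_d$ implies $g=\mathbf 1$.
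\end{lemma}

\begin{proof}
Constants in this proof may depend on $d$. By \eqref{alpha}, $\delta\le\tau/(3n)$. If $L^2\ge48$, Lemma~\ref{cubic} with $k=2$ gives $\int_\Omega F\,dm\le\delta(-\frac16+C\delta)$, contradicting \eqref{F} for small $\tau$. So we may suppose that $t=(\log g_i)$ lies in the compact convex set $\mathcal K=\{\sum t_i=0,\ L^2\le48\}$.

\emph{[Part 1: the ball.]} Let $V_\tau=x\,(h(|x|)-1)/\tau$, with $h$ continued analytically. This field solves $\Delta^2V-\tau\Delta V=\Lambda(x+\tau V)$. Consider all solutions of the form $x\sum_kc_k|x|^{2k}$. By the recurrence for their coefficients, they are affine functions of $(c_0,c_1)$ and depend continuously on $(\tau,\Lambda)$ in $C^\infty_{\rm loc}$. At $(\tau,\Lambda)=(0,d+2)$ they are
\[
x\Big(c_0+c_1|x|^2+\frac{|x|^4}{8(d+4)}\Big),
\]
and the conditions $V=V_{rr}=0$ on $\partial B$ form a nonsingular system for $c_0,c_1$. Hence, as $\tau\to0$,
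\[
V_\tau\to V_0=\frac{x(1-|x|^2)}{6(d+4)}+Z\quad\text{in }C^\infty_{\rm loc},\qquad Z=\frac{x(1-|x|^2)^2}{8(d+4)}.
\]
Write $\dv Z=\zeta(|x|^2)$. The polynomial $\zeta$ vanishes at $1$, and $\zeta(|x|^2)$ has mean zero on $B$. Since $Z$ is a gradient, $Z$ and $DZ$ vanish on $\partial B$, and $\Delta^2Z=(d+2)x$, we have
\begin{equation}\label{c5}
\int_B|D\dv Z|^2\,dm=(d+2)\int_Bx\cdot Z\,dm=\frac d{(d+4)^2(d+6)}=:c_*.
\end{equation}

\emph{[Part 2: the ellipsoid.]} We keep the cubic part of $V_0$ and replace $Z$ by a Newtonian field, using the classical formula of Ferrers \cite{F77}. Let $\zeta_0=\zeta\,1_{[0,1]}$, $\Pi(u)=\prod_j(g_j^{-1}+u)^{1/2}$, and
\[
Z^g_i(x)=\frac{x_i}2\int_0^\infty\zeta_0\Big(\sum_j\frac{x_j^2}{g_j^{-1}+u}\Big)\frac{du}{(g_i^{-1}+u)\,\Pi(u)}.
\]
This field is a gradient and decays at infinity. Its divergence is $-\int_0^\infty\partial_u(\zeta_0/\Pi)\,du=\zeta(s^2)1_E$, which belongs to $H^1(\RR^d)$. Thus $Z^g$ is the gradient of the Newtonian potential of this density. Plancherel's theorem gives
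\[
\int_E|D^2Z^g|^2\,dm\le\int_{\RR^d}|D\dv Z^g|^2\,dm=\bar g\,c_*,\qquad\bar g=\frac1d\sum_ig_i.
\]
Inside $E$, the formula shows that $Z^g$ is a polynomial whose coefficients are smooth in $g$, and $Z^{\mathbf 1}=Z$. Let $V^g$ be the polynomial field that agrees on $E$ with
\[
\frac{x(1-|x|^2)}{6(d+4)}+\frac{Z^g}{\bar g}.
\]
Define
\begin{align*}
\Psi_0(t)&=\int_E\Big(2\dv V^g-2(d+2)\sum_ig_ix_iV_i^g+|D^2V^g|^2\Big)dm\\
&=\int_E\Big(\big((d+2)s^2-d\big)\dv V^g+|D^2V^g|^2\Big)dm.
\end{align*}
The cubic part contributes $-dL^2/(3(d+4)^2)$, since $|D^2(x|x|^2)|^2=12(d+2)|x|^2$. By \eqref{c5}, the Newtonian part contributes at most $-2c_*/\bar g+c_*/\bar g$. The cross term is a multiple of $\int_Ex\cdot D\dv Z^g\,dm=-d\int_E\zeta(s^2)\,dm=0$. Therefore
\[
\Psi_0(t)\le-\frac d{3(d+4)^2}\Big(L^2+\frac3{(d+6)\bar g}\Big),
\]
with equality at $t=0$. By Fact~\ref{means}, $\Psi_0(t)-\Psi_0(0)\le-c|t|^2$ on $\mathcal K$.

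\emph{[Part 3: the region $\Omega$.]} Fix a smooth radial cutoff $\chi$ that equals $1$ on a ball containing all the closed ellipsoids $\overline E$ with $t\in\mathcal K$. The components of
\[
w=x+\tau\chi\,(V_\tau+V^g-V_0)
\]
are admissible. When $t=0$, they coincide on $B$ with the fundamental modes. We have $F=d-\Lambda s^2+\tau F_1$, where $F_1$ is supported in a fixed compact set and converges smoothly in $(y,t)$ as $\tau\to0$.

The functions $\Psi_\tau(t)=\int_EF_1\,dm$ tend to $\Psi_0$ in $C^2(\mathcal K)$. They are symmetric in the $t_i$, so each has a critical point at $t=0$. As $\int_EF\,dm$ vanishes at $t=0$, for small $\tau$ we get
\[
\int_EF\,dm=\tau\big(\Psi_\tau(t)-\Psi_\tau(0)\big)\le-\tfrac12c\,\tau|t|^2.
\]
When $t=0$, the function $F_1$ is constant on $\{s=1\}$. In general it differs from that constant by $O(|t|+|1-s^2|)$. Lemma~\ref{rearr} thus applies with $U=C\tau|t|$, and
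\[
\int_\Omega F\,dm\le(-\tfrac12c+C\tau)\,\tau|t|^2.
\]
For small $\tau$, \eqref{F} forces $t=0$.
\end{proof}

\subsection*{High dimension}

Here we need an extension of $h$ that stays away from zero. For $r\ge1$ let $h=1-\delta\chi(r)$. The function $\chi$ is fixed, smooth and nondecreasing, equals $1-1/r$ on $[1,2]$, and equals a constant at most $2/3$ on $[3,\infty)$. Define $\rho,q,P$ by \eqref{hqP}, and put $f=h-1$. Then $h\ge1/3$, the function $P$ is continuous and vanishes on $[1,2]$, and Lemma~\ref{mode} gives
\begin{equation}\label{hb}
|f|+|q|+|P|+|rh'|+|r^2h''|\le C\delta\qquad(r>0).
\end{equation}
On $[0,1]$, concavity gives $-\rho'''(1)\le P'\le P/r$. With \eqref{alpha} it follows that
\begin{equation}\label{Pb}
\beta|rP'|\le C\alpha\qquad\text{for a.e.\ }r>0.
\end{equation}
Define
\[
N(r)=(n-\Lambda)h^2+(\rho')^2+\beta(P^2+3nq^2)-F_0,
\]
where the constant $F_0$ is chosen so that $N(1)=0$. From now on $r=|x|/L=s\sqrt T$, and
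\[
F_*=F_0+\Lambda(1-s^2)h(r)^2+N(r).
\]
By Fact~\ref{derivs}, the family $w_i=x_ih(r)$ has
\begin{equation}\label{Fstar}
F=F_*-(1-L^{-2})\,\beta(P^2+3nq^2).
\end{equation}

For large $\tau$ the mode has a boundary layer at $r=1$. The point of the next lemma is that its constants are not affected by this layer.

\begin{lemma}[Evaluation]\label{eval}
We have $|N(r)|\le C\delta\min(1,|r^2-1|)$ and $\big|\int_EF_*\,dm\big|\le C\delta v/d$.
\end{lemma}

\begin{proof}
The bound $|N|\le C\delta$ follows from \eqref{hb} and $3n\beta\delta\le\alpha$. On $[\frac12,2]$,
\[
N'=2(\Lambda-n)hq-12n\beta q^2/r+2P\big(-\rho'+\beta P'+3n\beta q/r\big).
\]
The first two terms are $O(\delta)$ and have Lipschitz constant $O(\delta)$. The last term vanishes on $[1,2]$. On $[\frac12,1]$ it is $O(\alpha P+\delta(1-r))$, by \eqref{Pb}. Since $P\le\rho'''(1)(1-r)$, \eqref{alpha} gives
\[
\alpha P\le3n\beta\delta\Big(6\delta+\frac{3\tau}n\Big)(1-r)+\frac{30\delta}n\le15\delta(1-r)+\frac{30\delta}n.
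\]
This proves the first claim. It also shows that $N(e^u)=N_1u+H(u)$, where $N_1=O(\delta)$ is a constant and
\[
|H'(u)|\le C\delta\big(|u|+1/d\big)\quad(|u|\le\log2),\qquad|H(u)|\le C\delta\big(u^2+|u|/d\big)\quad(u\in\RR).
\]

Let $\bar H(u)=d\int_0^1H(u+\log s)s^{d-1}\,ds$. Then $|\bar H(u)|\le C\delta(u^2+d^{-2})$ and $\bar H'=d(H-\bar H)$. For $|u|\le1/d$ we deduce first $\bar H'=O(\delta/d)$ and then $\bar H''=O(\delta)$. Hence
\[
\bar H(u)=\bar H(0)+\bar H'(0)u+O(\delta u^2).
\]
For $|u|\ge1/d$ this expansion holds too, because each of its terms is $O(\delta u^2)$.

Now let $J(T)=d\int_0^1F_*\,s^{d-1}\,ds$. The weight $d\Lambda(1-s^2)s^{d-1}$ has integral at most $2$. By \eqref{hb}, the first two $T$-derivatives of $h(s\sqrt T)^2$ are $O(\delta)$ for $|T-1|\le\frac12$. Taking $u=\frac12\log T$ above, we find in this range
\[
J(T)=J(1)+J'(1)(T-1)+O\big(\delta(T-1)^2\big),\qquad J'(1)=O(\delta).
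\]
The expansion extends to all $T>0$, since $J(T)-J(1)=O(\delta)$. Finally, $J(1)=0$ because the modes of the ball have Rayleigh quotient $\ostar$. Average over $\xi$ and use Fact~\ref{moments}.
\end{proof}

\begin{lemma}[Large $d$, moderate $\tau$]\label{moderate}
If $d$ is sufficiently large and $\tau\le d$, then $g=\mathbf 1$.
\end{lemma}

\begin{proof}
Suppose $g\ne\mathbf 1$, so that $\vartheta=1-L^{-2}>0$. We will choose small absolute constants $\eta$ and $\eps$, in that order.

First assume $\max b_i\le\eps d$. We have $v\le\max b_i$. Also $v\le2\max b_i\,\log L^2$, by \eqref{logL} and the inequality $b-1-\log b\ge(b-1)^2/(2\max(1,b))$. Hence $v/d\le4\eps\vartheta$.

Since $\tau\le d$, we have $\delta\le3n\beta\delta$, and \eqref{alpha} gives $3n\beta\delta\ge1/3$ for large $d$. On $[\frac12,2]$ we have $q\ge\delta/4$. So for $w_i=x_ih(r)$ and $\eta\le1/48$, \eqref{Fstar} yields
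\[
F\le\tilde F:=F_*-\eta\vartheta\delta\,1_{[1/2,2]}(r).
\]
By Chebyshev's inequality for $T$, the indicator equals $1$ on at least half of $E$ when $\eps$ is small and $d$ is large. We have $\Lambda h^2\ge d/9$ and $|N|\le C\delta\big(|1-s^2|+\min(1,|T-1|)\big)$. Thus Lemma~\ref{rearr} applies to $\tilde F$ with $U=C\delta\big(\min(1,|T-1|)+\eta\vartheta\big)$. With Lemma~\ref{eval} it gives
\[
\int_\Omega F\,dm\le\delta\vartheta\big(-\tfrac12\eta+C\eta^2+C\eps\big).
\]
We fix $\eta$ and $\eps$ to make this negative, contradicting \eqref{F}.

Now assume $\max b_i>\eps d$. Lemma~\ref{spread} applies because $\Lambda^d\ge e^{-1}(d+2)^d$, and it gives
\begin{equation}\label{bmax}
\max b_i\le1/g_1\le C\big(1+\sqrt{d/\tau}\big).
\end{equation}
For large $d$ it follows that $\tau\le C/d$, and so $\delta\le C/d^2$. By \eqref{logL}, $\log L^2\ge\eps/2$. Lemma~\ref{cubic} with $k=1$ gives $\int_\Omega F\,dm\le\delta(-1+e^{-\eps/2}+C/d)<0$, again contradicting \eqref{F}.
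\end{proof}

For larger tension the saving of bending energy in \eqref{Fstar} may be too small to use. Instead we make the trial functions closer to linear along the long axes of $E$, and less so along the short ones.

\begin{lemma}[Large $d$, large $\tau$]\label{large}
If $d$ is sufficiently large and $\tau\ge d$, then $g=\mathbf 1$.
\end{lemma}

\begin{proof}
By \eqref{alpha}, $1-\delta\le3\delta+5/n$, so $\delta\ge1/5$. Inequality \eqref{bmax} holds for all $\tau$, so the $b_i$, $T$ and $v$ are bounded by absolute constants. For a small absolute constant $\eta>0$, take the admissible family
\[
w_i=x_i\big(1+\lambda_if(r)\big),\qquad\lambda_i=1-\eta(b_i-1).
\]
Let $\tilde F\ge F$ be obtained from $F$ by replacing the factor $L^{-2}$ in the Hessian terms by $1$.

The direction $\theta=x/|x|$ satisfies $\theta_i^2=b_i\xi_i^2/T$. Put
\[
Y=\sum_i(b_i-1)^2\xi_i^2,\qquad S=\sum_i(b_i-1)\theta_i^2.
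\]
Both are bounded, and $TS=T-1+Y$. Consequently
\begin{equation}\label{S}
S=T-1+Y+O\big(|T-1|(|T-1|+Y)\big).
\end{equation}
Also $\sum_i(b_i-1)^2\theta_i^2\le CY$. This is clear for $T\ge\frac12$, and otherwise $Y\ge(T-1)^2\ge\frac14$. Expanding Fact~\ref{derivs} in powers of $\eta$ and using $\sum_i(\lambda_i-1)=0$, we obtain
\begin{equation}\label{expand}
\tilde F=F_*+2\eta\Lambda\,hf\,s^2(T-1)-\eta\,WS+O\Big(\eta^2(v+Y)\big(1+df^2(1+s^2)\big)\Big),
\end{equation}
where
\[
W(r)=-2(h+f)rq+2r^2q^2+2\beta\big(P^2+(n-2)q^2\big).
\]
By \eqref{hb} and \eqref{Pb}, $W$ and $rW'$ are bounded. Moreover $W(1)\ge-2\alpha\delta$.

We integrate the four terms of \eqref{expand} over $E$, using Fact~\ref{moments} throughout.
\begin{enumerate}
\item[(i)] The first term gives $O(v/d)$, by Lemma~\ref{eval}.
\item[(ii)] Let $\phi(T)=d\int_0^1(hf)(s\sqrt T)s^{d+1}\,ds$. By \eqref{hb} and $(hf)'(1)=-\delta$,
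\[
\phi(T)=\phi(1)+\big(-\tfrac12\delta+O(1/d)\big)(T-1)+O\big((T-1)^2\big).
\]
The second term thus gives $2\eta\Lambda\,\EE[\phi(T)(T-1)]=-2\eta\delta v+O(v/\sqrt d)$.
\item[(iii)] Let $\bar W(T)=d\int_0^1W(s\sqrt T)s^{d-1}\,ds$. Then $\bar W(T)=\bar W(1)+O(|T-1|)$ and $\bar W(1)=W(1)+O(1/d)$. By \eqref{S}, the third term gives
\[
-\eta W(1)v+O(v/\sqrt d)\le2\eta\alpha\delta v+O(v/\sqrt d).
\]
\item[(iv)] We have $|f|\le C\min(1,|1-s^2|+|T-1|)$. So the last term gives at most $C\eta^2\,\EE\big[(v+Y)(1+d(T-1)^2)\big]\le C\eta^2v$.
\end{enumerate}
Adding these and using $1-\alpha=\delta$, we find
\begin{equation}\label{gain}
\int_E\tilde F\,dm\le v\big(-2\eta\delta^2+C\eta^2+C/\sqrt d\big).
\end{equation}

It remains to pass from $E$ to $\Omega$. Considering $s^2\le2$ and $s^2\ge2$ separately, the bound on $f$ shows that $|fs^2(T-1)|$ and $f^2(1+s^2)$ are $O\big(|1-s^2|+(T-1)^2\big)$ on all of $\RR^d$. Hence
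\[
\big|\tilde F-F_0-\Lambda(1-s^2)h^2\big|\le C(1+\eta d)|1-s^2|+U,
\]
with
\[
U=C\big(|T-1|+\eta d(T-1)^2+\eta(v+Y)\big).
\]
Since $\Lambda h^2\ge d/9$, Lemma~\ref{rearr} applies when $\eta$ is small and $d$ is large. For small $\eta$, Fact~\ref{moments} gives $\EE e^{20U}\le C$ and $(\EE U^4)^{1/2}\le Cv(1/d+\eta^2)$. By Cauchy--Schwarz, \eqref{gain} remains true with $\Omega$ in place of $E$ and a larger $C$.

As $\delta\ge1/5$, we may fix $\eta$ and then take $d$ large so that the bracket in \eqref{gain} is negative. Then \eqref{F} forces $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Choose $d_0\ge3$ so that Lemmas~\ref{moderate} and~\ref{large} hold for $d\ge d_0$. Let $\tau_0$ be the least of the numbers $\tau_d$, $2\le d<d_0$, from Lemma~\ref{small}. After scaling, suppose that $\omega_1\cdots\omega_d\ge(\ostar)^d$. Under either hypothesis of the theorem, the lemmas give $g=\mathbf 1$, so that $\omega_1=\dots=\omega_d\ge\ostar$. By Theorem~\ref{thm2}, $\Omega$ is a ball. For a ball, equality holds in \eqref{prod}.
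\end{proof}

\section{Future directions}\label{future}

\subsection*{The remaining dimensions}
We conjecture that \eqref{prod} holds for every $d\ge2$ and $\tau>0$. By Proposition~\ref{sharp}, this would determine exactly which power means are maximized by the ball at all tensions. Theorem~\ref{thm1} leaves finitely many dimensions open. In those dimensions the errors of size $v/\sqrt d$ in Lemma~\ref{large} compete with the gain, and explicit constants would be needed. By \eqref{linear} and \eqref{Lam}, the conjectured bound can never fail by more than the factor $e^{\delta}<e$.

\subsection*{Poisson's ratio}
We have worked with Poisson's ratio zero, as in \cite{thesis}. It is natural to ask for \eqref{prod} with the more general energy of \cite{C16}. The condition $\rho''(1)=0$, on which Lemma~\ref{mode} rests, is then lost.

\appendix
\section{Calculus facts}

\begin{fact}\label{derivs}
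Let $w_i=x_ih(r)$ with $r=|x|/L$ and $\theta=x/|x|$, and let $q=-h'$, $P=2q+rq'$. Then
\[
|Dw_i|^2=h^2+(r^2q^2-2rhq)\theta_i^2,\qquad|D^2w_i|^2=L^{-2}\big(2q^2+(P^2+(n-2)q^2)\theta_i^2\big).
\]
\end{fact}

\begin{proof}
Differentiation gives $Dw_i=he_i-rq\theta_i\theta$ and
\[
L\,D^2w_i=-q\,(e_i\otimes\theta+\theta\otimes e_i+\theta_i\,\mathrm{Id})+(3q-P)\,\theta_i\,\theta\otimes\theta.
\]
The radial, mixed and tangential blocks of this matrix contribute $P^2\theta_i^2$, $2q^2(1-\theta_i^2)$ and $nq^2\theta_i^2$ to its squared norm.
\end{proof}

\begin{fact}\label{moments}
In the notation of Section~\ref{main}, $\EE(T-1)^2=2v/(d+2)$ and $\EE Y=v$. For $k\ge1$,
\[
\EE|T-1|^k\le C_k(v/d)^{k/2},\qquad\EE Y^k\le C_kv^k.
\]
If $\max b_i\le K$, then $\EE\exp\big(c\,d(T-1)^2\big)\le C$, with $c$ and $C$ depending only on $K$.
\end{fact}

\begin{proof}
Write a standard Gaussian vector as $\gamma=|\gamma|\xi$, with $|\gamma|$ independent of $\xi$. Then $|\gamma|^2(T-1)=\sum_i(b_i-1)(\gamma_i^2-1)$ is a sum of independent centered variables, with total variance $2dv$. Dividing by $\EE|\gamma|^4=d(d+2)$ gives the second moment. The other moments of $T-1$ follow from the Marcinkiewicz--Zygmund inequality and $\EE|\gamma|^{2k}\ge d^k$. The bound on $Y$ follows from Minkowski's inequality and $\EE\xi_i^{2k}\le C_kd^{-k}$. The last claim is L\'evy's concentration inequality \cite{L01}: a function on the sphere with Lipschitz constant $2K$ differs from its mean by more than $u$ with probability at most $Ce^{-cdu^2/K^2}$.
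\end{proof}

\begin{fact}\label{means}
Let $g_i=e^{t_i}$ with $\sum_it_i=0$. On each compact set of such $t$ there is $c>0$ with
\[
\Theta:=L^2-1-\frac3{d+6}\Big(1-\frac1{\bar g}\Big)\ge c|t|^2.
\]
\end{fact}

\begin{proof}
Near $t=0$, both $L^2-1$ and $1-1/\bar g$ equal $|t|^2/(2d)+O(|t|^3)$. So it suffices to show that $\Theta>0$ for $t\ne0$. Let
\[
\phi(u)=e^u-1-u,\qquad\psi(u)=\phi(-u),\qquad\Upsilon(x)=\frac{3dx}{(d+6)(d+x)}.
\]
Then $d\,\Theta=\sum_i\psi(t_i)-\Upsilon\big(\sum_i\phi(t_i)\big)$. As $\Upsilon$ is subadditive, we need only prove $\psi(u)>\Upsilon(\phi(u))$ for $u\ne0$. Since $(d+6)(d+x)\ge4d\sqrt{6x}$, we have
\[
\Upsilon(x)\le\min\big(\tfrac38x,\ 0.31\sqrt x,\ 3\big).
\]
Note that $\phi(u)/u^2$ increases and $\psi(u)/u^2$ decreases. For $u\le1$ this gives $\phi\le e(e-2)\psi<2\psi$. For $1\le u\le7/4$ we have $\phi\le u^2$ and $\psi\ge u/e>0.31u$. For $7/4\le u\le4$ we have $\psi>u-1\ge0.31e^{u/2}$, the last step by convexity and the endpoint values. For $u\ge4$ we have $\psi>3$.
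\end{proof}

\end{document}
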